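\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\Br}{\mathrm{Br}}

\title{\bf Plane Hurwitz Numbers in Every Degree and Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A general plane curve of degree $d\geq 5$ is determined, up to projective
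transformations that preserve the projection, by the branch points of its
projection to a line. Thus the plane Hurwitz number is $1$ for all $d\geq5$.
We identify the curves with distinct branch points for which uniqueness fails,
and we show that they exist in every degree. Generic uniqueness extends to
nodal curves of genus $g\geq d-1$, and this range is optimal. We also prove
the Burman--Shapiro conjecture on the branching morphism in all but four
cases. In those four it is false, and the degrees are $12$, $30$, $63$ and $120$.
\end{abstract}

\section{Introduction}

In 1869, Clebsch \cite{Clebsch} found that a general binary sextic is a cube
plus a square in $40$ ways. In geometric terms, he counted the plane cubics
tangent to six concurrent lines. This article answers the corresponding
question for curves of higher degree.

We work over $\CC$. Let $\pi(x:y:z)=(x:y)$ be the projection from
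$p=(0:0:1)$. The projective transformations that commute with $\pi$ form the
three-dimensional group $\cG$ of substitutions $z\mapsto g_1x+g_2y+g_3z$.
For a smooth curve $A(x,y,z)=0$ of degree $d$ that avoids $p$, the branch
points of $\pi$ are the zeros of the binary form $B={\rm discr}_z(A)$.
Write $\cV_d\subset\PP^{d(d-1)}$ for the closure of the set of these forms.
The {\em plane Hurwitz number} $\mathfrak h_d$ is the number of $\cG$-orbits
of curves over a general point of $\cV_d$.

\begin{example}[$d=5$]
The quintics $z^5-5x^4z+4y^5$ and $z^5-5y^4z+4x^5$ lie in different orbits,
and both have branch form $x^{20}-y^{20}$. Nevertheless $\mathfrak h_5=1$.
The explanation is that two sheets of $\cV_5$ cross at this form.
\hfill$\diamond$
\end{example}

Clebsch's result says that $\mathfrak h_3=40$, and Vakil \cite{Vakil} proved
$\mathfrak h_4=120$. Agostini, Markwig, Nollau, Schleis, Sendra--Arranz and
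Sturmfels \cite{source} gave recovery algorithms and real counts in these two
degrees. To our knowledge, no value with $d\geq5$ was known.
Ongaro and Shapiro \cite{OS} defined plane Hurwitz numbers for singular curves
as well, and asked for their computation. Burman and Shapiro \cite{BS} treated
the range of small genus, where the branch points can be prescribed freely.
They also conjectured that, with few exceptions, recovery is unique once the
lines through the nodes and the tangents at $p$ are given too.
Burman and Lvovski \cite{BL} characterized the projection, among covers with
the same branch points, by an extension property over the dual plane.

The plan is as follows. Section \ref{sec2} computes the conormal space to the
variety of branch data and rebuilds the curve from it. Deducing generic
injectivity from such first-order data is the strategy of generic Torelli
theorems, as in Donagi's work \cite{Donagi}.

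Section \ref{sec3} concerns smooth curves of degree $d\geq5$.
Theorem \ref{thm:smooth} shows that a squarefree form in $\cV_d$ has a unique
solution exactly when it is a smooth point of $\cV_d$. Hence
$\mathfrak h_d=1$. Theorem \ref{thm:double} shows that squarefree singular
points always exist.

Section \ref{sec4} settles the conjecture of Burman and Shapiro.

In Section \ref{sec5} we recover a nodal curve from the branch points of its
normalization alone. Theorem \ref{thm:main} completes the determination of the
plane Hurwitz numbers, in all degrees and genera, for simply branched
projections from a point off the curve.

\section{Residues and Conormal Spaces}\label{sec2}

Fix $d\geq3$ and $\ell\geq0$. Let $\cW_{g,d,\ell}$ be the variety of
irreducible plane curves of degree $d+\ell$ and geometric genus $g$ that have
an ordinary $\ell$-fold point at $p$ and only nodes elsewhere. When nonempty,
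it is smooth and irreducible of dimension $3d+2\ell+g-1$; see
\cite{Harris,Tyomkin} and \cite[Section 1]{OS}. For $C\in\cW_{g,d,\ell}$, the
projection induces a cover $f:\tilde C\to\PP^1$ of degree $d$ on the
normalization. The numbers of branch points and of nodes outside $p$ are
$$ n=2d+2g-2,\qquad \delta=\tbinom{d-1}{2}+\ell(d-1)-g,
\qquad\hbox{so}\quad n+2\delta=(d-1)(d+2\ell). $$
The {\em branching morphism} $\Br$ of \cite{BS} sends $C$ to three divisors on
$\PP^1$: the branch points, the images of the nodes, and the tangent lines at
$p$. We call $C$ {\em simple} if these $n+\delta+\ell$ points are distinct.

We set $y=1$ and $t=x$, and we write the equation of $C$ as
$$ A\,=\,A_0(t)z^d+A_1(t)z^{d-1}+\cdots+A_d(t),\qquad \deg A_i\leq \ell+i. $$
A dot denotes the derivative along a tangent vector to $\cW_{g,d,\ell}$, with
$t$ held fixed. The tangent vector is determined by the function
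$\dot z=-\dot A/A_z$ on $\tilde C$. It is tangent to the $\cG$-orbit if and
only if $\dot z$ lies in the span of $1,t,z$.

\begin{lemma}
A general curve in $\cW_{g,d,\ell}$ is simple.
\end{lemma}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at $p$. The tangent space at $C$ is
$H^0(N)$, where $N$ is the normal bundle of the immersion $\tilde C\to S$.
Since $\deg N=2g-2+3d+2\ell$, the map $H^0(N)\to H^0(N|_F)$ is onto for every
fiber $F$ of $f$. Locally, sections of $N$ are functions $\dot z$ with a pole
of order at most $e-1$ at a point of ramification index $e$. At points over
$p$ one uses $1/z$ in place of $z$.

Near a general $C$, the ramification indices and the coincidences among the
points of $\Br(C)$ are constant. Let $t_0$ be one of these points. If
$\dot t_0=0$ then, on the fiber over $t_0$, the variation has no poles, it has
equal values on the two branches of each node, and it vanishes at the points
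over $p$. These are independent linear conditions on $H^0(N|_F)$, and hence on
$H^0(N)$. They hold on a subspace of codimension at most one, so there is only
one of them.
\end{proof}

Let $C$ be simple, and choose $t$ so that $\Br(C)$ avoids $\infty$. The
solutions of $A=A_z=0$ are $n+\delta$ points $r_k=(t_k,z_k)$. Put $\mu_k=1$ if
$r_k$ is a ramification point and $\mu_k=2$ if it is a node. The tangents at
$p$ are the roots $a_1,\ldots,a_\ell$ of $A_0$. We have $A_{zz}(r_k)\neq0$ and
$A_1(a_j)\neq0$. The $t_k$ and $a_j$ serve as local coordinates on the target
of $\Br$. The {\em conormal space} of $C$ is the annihilator of the image of
the differential of $\Br$ at $C$.

\begin{lemma}\label{lem:interp}
Let $P(t,z)$ be a polynomial.
\begin{itemize}
\item[(a)] If $\deg P\leq d+\ell-2$, $\deg_zP\leq d-2$, and $P$ vanishes at
all $r_k$, then $P=0$.
\item[(b)] If $\deg P\leq d+\ell$, $\deg_zP\leq d$, both $P$ and $P_z$ vanish
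at all $r_k$, and $P_t$ vanishes at the nodes, then $P$ is a scalar multiple
of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\tilde C$, the function $P$ has at most $d\deg P+\ell\deg_zP$ poles.
Put $m=d+2\ell$. In (a) there are at most $(d-1)m-d$ poles and at least
$n+2\delta=(d-1)m$ zeros. In (b) there are at most $dm$ poles and at least
$2(d-1)m$ zeros. In both cases $P$ vanishes on $C$, so $A$ divides $P$.
\end{proof}

Let $\cH_i$ be the space of polynomials $h(t,z)$ with $\deg h\leq i$ and
$\deg_zh\leq d-3$. We write $h_0(t)$ for the coefficient of $z^{d-3}$ in $h$.

\begin{theorem}\label{thm:conormal}
At a simple curve, the kernel of the differential of $\Br$ is the tangent
space to the $\cG$-orbit. The conormal space consists of the covectors
\begin{equation}\label{eq:xi}
\xi(h)\,=\,\sum_k \frac{\mu_k\,h(r_k)}{A_{zz}(r_k)}\,{\rm d}t_k
\,+\,\sum_j\frac{h_0(a_j)}{A_1(a_j)}\,{\rm d}a_j,
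\qquad h\in\cH_{d+\ell-4}.
\end{equation}
\end{theorem}

For smooth curves avoiding $p$, the fact that $\xi(h)$ is conormal is a case
of the Euler--Jacobi formula.

\begin{proof}
Near $r_k$ we can write $A=u\cdot\bigl((z-c(t))^2-q(t)\bigr)$, where $u$ is a
unit and $q$ is a unit times $(t-t_k)^{\mu_k}$. On the curve this gives
\begin{equation}\label{eq:local}
\dot z\,=\,\dot c+(z-c)\frac{\dot q}{2q},\qquad
\frac{\dot q}{q}\,=\,-\frac{\mu_k\dot t_k}{t-t_k}+\hbox{holomorphic}.
\end{equation}
Suppose all $\dot t_k$ and $\dot a_j$ vanish. Then $\dot z$ is regular on the
affine curve, including at its nodes. It is $O(t)$ over $t=\infty$ and $O(z)$
at the points over $p$. So $\dot z$ is a section of $H$ on the strict
transform $\hat C\subset S$, where $H$ is the pullback of $\cO_{\PP^2}(1)$.
The class $\hat C-H$ is $(d-1)H$ plus $\ell$ fibers, which is nef and big.
Hence $H^1(S,H-\hat C)=0$, and $\dot z$ lies in the span of $1,t,z$.
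This proves the first claim.

For an arbitrary tangent vector, consider the rational function
$$ \Phi(t)\,=\,-\sum_{z\,:\,A(t,z)=0}\frac{h\,\dot z}{A_z}. $$
Over $t=\infty$, the function $A_z$ has poles of order exactly $d+\ell-1$, so
$\Phi=O(t^{-2})$. The poles of $\Phi$ lie among the $t_k$ and $a_j$.
Near $r_k$, write $h/u=\rho_0(t)+\rho_1(t)(z-c)$ on $C$. By (\ref{eq:local}),
the two sheets through $r_k$ contribute $-\rho_1\dot c-\rho_0\dot q/(2q)$.
Since $\rho_0(t_k)=2h(r_k)/A_{zz}(r_k)$, the residue at $t_k$ is
$\mu_kh(r_k)\dot t_k/A_{zz}(r_k)$. Near $a_j$, one sheet has a simple pole of
$z$. On it, $\dot z/z=\dot a_j/(t-a_j)+O(1)$, while
$A_z/z^{d-2}\to-A_1(a_j)$ and $h/z^{d-3}\to h_0(a_j)$. The residue at $a_j$ is
therefore $h_0(a_j)\dot a_j/A_1(a_j)$. The residues sum to zero, so $\xi(h)$
is conormal.

The map $\xi$ is injective by Lemma \ref{lem:interp}(a). By the first claim,
the conormal space has dimension
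$$ (n+\delta+\ell)-(3d+2\ell+g-4)\,=\,\tbinom{d-2}{2}+\ell(d-2)
\,=\,\dim\cH_{d+\ell-4}. $$
Hence every conormal vector has the form $\xi(h)$.
\end{proof}

\begin{proposition}\label{prop:torelli}
Let $(d,\ell)\neq(3,0),(4,0)$. Two simple curves in $\cW_{g,d,\ell}$ with the
same image under $\Br$ and the same conormal space lie in the same $\cG$-orbit.
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be their equations. By Lemma \ref{lem:interp}(b), it suffices
to arrange $z'_k=z_k$ for all $k$ by acting with $\cG$.

First let $d\geq4$, so that $d+\ell\geq5$. Let $K_i\subset\CC^{n+\delta}$ be
the space of vectors $(w_kh(r_k))_k$ with $h\in\cH_i$, where
$w_k=\mu_k/A_{zz}(r_k)$. The conormal space determines $K_{d+\ell-4}$.
Let $T={\rm diag}(t_k)$. Lemma \ref{lem:interp}(a) implies
\begin{equation}\label{eq:descent}
K_{i-1}\,=\,\{v\in K_i: Tv\in K_i\}\qquad\hbox{for }1\leq i\leq d+\ell-4.
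\end{equation}
Thus the two curves have the same $K_1$ and the same $K_0=\CC w$. Dividing
$K_1$ coordinatewise by $w$ gives the three-dimensional space spanned by
$(1)_k$, $(t_k)_k$ and $(z_k)_k$. Hence $z'_k=g_1t_k+g_2+g_3z_k$ with
$g_3\neq0$.

Now let $d=3$ and $\ell\geq1$. Here $h=h_0$ is a polynomial in $t$ of degree
less than $\ell$. The same recursion, applied to the full conormal space with
$T={\rm diag}(t_k,a_j)$, yields the line $\CC\,\xi(1)$. After scaling $A'$, we
have $A'_{zz}(r'_k)=A_{zz}(r_k)$ and $A'_1(a_j)=A_1(a_j)$. Replacing $A'$ by
$\lambda^{-2}A'(t,\lambda z)$ preserves these equalities and achieves
$A'_0=A_0$. Then $A'_1-A_1$ is $A_0$ times a polynomial of degree at most one,
so a translation of $z$ achieves $A'_1=A_1$. Since $A_{zz}=6A_0z+2A_1$, we
conclude that $z'_k=z_k$.
\end{proof}

\section{Smooth Curves: One Solution per Sheet}\label{sec3}

In this section $\ell=\delta=0$. A {\em solution} for a binary form $B$ is a
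ternary form of degree $d$ whose $z$-discriminant is a nonzero multiple of $B$.
A {\em sheet} of a variety at a point is an irreducible component of its
analytic germ.

\begin{theorem}\label{thm:smooth}
Let $d\geq5$ and let $B\in\cV_d$ be squarefree. The sheets of $\cV_d$ at $B$
are smooth, they have distinct tangent spaces, and they are in bijection with
the $\cG$-orbits of solutions for $B$. Thus there is exactly one orbit if and
only if $\cV_d$ is smooth at $B$. In particular,
$$\mathfrak h_d=1\qquad\hbox{for all }d\geq5.$$
\end{theorem}

We need a lemma on limits of projections. For a single cover it appears in
\cite[Section 1]{OS}.

\begin{lemma}\label{lem:limit}
Let $f_s:C_s\to\PP^1$ be a holomorphic family, over a disc, of degree $d$
covers by smooth connected curves. Assume that $f_0$ has at most one
non-simple branch point, and that $h^0(f_s^*\cO(1))\geq3$ for $s\neq0$.
Then, for small $s$, we have $f_s=\pi\circ\varphi_s$ for a holomorphic family
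$\varphi_s:C_s\to\PP^2\setminus\{p\}$ in which $\varphi_0$ is birational onto
its image.
\end{lemma}

\begin{proof}
The direct image of $f_s^*\cO(1)$ on the disc is locally free of rank at least
three, and its fiber at $0$ injects into $H^0(f_0^*\cO(1))$. Choose a section
$z$ that is independent of $x,y$ at $s=0$, and put $\varphi_s=(x:y:z)$.
The monodromy group of $f_0$ is transitive and generated by transpositions, so
it is $\mathbb S_d$. Thus $f_0$ has no intermediate cover. The image of
$\varphi_0$ is not a line, so $\varphi_0$ is birational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
If $A_0=0$ then $A_1^2$ divides the discriminant. So every solution for $B$
avoids $p$, and it defines a smooth simple curve.

There are finitely many connected degree $d$ covers simply branched over $B$.
Each extends uniquely over a neighborhood of $B$ in $\PP^{d(d-1)}$, and this
accounts for all such covers over that neighborhood. Let $f$ be one of them.
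If $h^0(f^*\cO(1))=2$ then, by semicontinuity, no cover near $f$ is a
projection. Otherwise $f$ is a projection by Lemma \ref{lem:limit}, applied to
the constant family. The image curve has genus $\binom{d-1}{2}$, so it is
smooth and $h^0(f^*\cO(1))=3$. Hence $f$ comes from exactly one orbit $\cG A$.
Since $h^0$ is constant on the analytic set of projections near $f$, the
section $z$ extends over that set. These projections therefore come from
curves near $A$. By Theorem \ref{thm:conormal} and the constant rank theorem,
their branch forms fill a manifold of dimension $\dim\cV_d$.

Near $B$, the variety $\cV_d$ is the union of these manifolds, one for each
orbit. Their tangent spaces are distinct by Proposition \ref{prop:torelli}.
\end{proof}

\begin{corollary}
Let $d\geq5$. A squarefree smooth point $B\in\cV_d$ with coefficients in a
field $\mathbb K\subseteq\CC$ has a solution with coefficients in $\mathbb K$.
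In particular, the real plane Hurwitz number is $1$, however many of the
branch points are real.
\end{corollary}

\begin{proof}
The solutions with $A_0=1$ and $A_1=0$ form a variety defined over
$\mathbb K$. It is a single orbit of the action $A_i\mapsto\lambda^iA_i$, and
hence a torsor under a finite quotient of $\mathbb G_m$. That quotient is
isomorphic to $\mathbb G_m$, so Hilbert's Theorem 90 provides a
$\mathbb K$-point.
\end{proof}

One might hope that distinct branch points suffice for uniqueness. This fails
in every degree.

\begin{theorem}\label{thm:double}
For $d\geq5$, two sheets of $\cV_d$ meet transversally at
$x^{d(d-1)}-y^{d(d-1)}$. Hence there is a family of dimension $4d-6$ of
squarefree forms with at least two orbits of solutions.
\end{theorem}

\begin{proof}
Let $A=z^d-d\,x^{d-1}z+(d-1)y^d$, and obtain $A'$ by swapping $x$ and $y$.
Both lack a $z^{d-1}$ term, so an equivalence under $\cG$ could only rescale
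$z$. Hence they are inequivalent. The solutions of $A=A_z=0$ are the points
$(t,t^{1-d})$ with $t^{d(d-1)}=1$. So both curves are simply branched at these
roots of unity.

Take $h=t^{i-1}z^{d-2-j}$ in (\ref{eq:xi}). This shows that the conormal space
of $A$ is spanned by the covectors $\sum_kt_k^{\,e}\,{\rm d}t_k/t_k$ with
$$ e=(d-1)j+i,\qquad 1\leq i<j\leq d-2. $$
For $A'$ the exponents are negated modulo $d(d-1)$. This replaces $(i,j)$ by
$(d-1-i,d-1-j)$, which reverses the inequality $i<j$. The two sets of
exponents are thus disjoint, and the conormal spaces meet in zero. The two
sheets intersect in a manifold of dimension $d(d-1)-2\binom{d-2}{2}=4d-6$.
\end{proof}

\begin{algo}
The \underbar{input} consists of the roots $t_k$ of a squarefree $B\in\cV_d$,
where $d\geq5$, and the conormal space to one sheet at $B$. The
\underbar{output} is the curve for that sheet. Apply (\ref{eq:descent}) to
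compute $K_1$ and $K_0=\CC w$. Pick $v\in K_1$ outside the span of $w$ and
$Tw$, and set $z_k=v_k/w_k$. Solve the linear equations
$A(t_k,z_k)=A_z(t_k,z_k)=0$ for a polynomial $A$ of degree $d$. The solution is
unique up to scale by Lemma \ref{lem:interp}(b). Note that this method needs
the conormal space in addition to $B$.
\end{algo}

\section{Marked Nodes: Quartics Stand Alone}\label{sec4}

The source $\cW_{g,d,\ell}/\cG$ and the target of $\Br$ have equal dimension
when $d=2$ or $(d,\ell)=(3,0)$. Burman and Shapiro \cite[Conjecture 1]{BS}
predicted that $\Br$ is birational onto its image in all other cases. Vakil's
number $120$ gives one exception. Here is the complete answer.

\begin{theorem}\label{thm:BS}
Let $d\geq3$ and $(d,\ell)\neq(3,0),(4,0)$. For every $g$, the map $\Br$ is
birational from $\cW_{g,d,\ell}/\cG$ onto its image. For $(d,\ell)=(4,0)$ and
$g=0,1,2,3$, its degree onto its image is $12,30,63,120$ respectively.
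\end{theorem}

\begin{proof}
A general point of the image is a smooth point, and all curves over it are
simple. By Theorem \ref{thm:conormal}, the conormal space of each of them is
the conormal space of the image. Proposition \ref{prop:torelli} now gives the
first assertion.

For quartics we use Vakil's passage to elliptic surfaces \cite{Vakil}. Write
$A=z^4+A_2z^2+A_3z+A_4$. Up to sign, its discriminant is $4U_2^3+27U_3^2$, where
$$ U_2=-4A_4-\tfrac13A_2^2,\qquad
U_3=A_3^2-\tfrac83A_2A_4+\tfrac2{27}A_2^3. $$
At $t=t_k$ we have $A=(z-z_k)^2(z^2+2z_kz+s)$ for some $s$. With
$v_k=A_{zz}(r_k)/2=s+3z_k^2$, substitution gives $U_2(t_k)=-v_k^2/3$ and
$U_3(t_k)=2v_k^3/27$. The conormal line $\CC\,\xi(1)$ determines the $v_k$ up
to a common factor, which is absorbed by the scaling $A_i\mapsto\lambda^iA_i$.
There are $12-\delta\geq9$ points $t_k$, while $U_2,U_3$ have degrees at most
$4,6$. So all curves in a general fiber can be scaled to have the same pair
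$(U_2,U_3)$. The remaining freedom is $\lambda=\pm1$.

Put $X=-\frac23A_2$ and $Y=A_3$. Eliminating $A_4$ identifies the quartics for
this pair with the polynomial solutions $P=(X,Y)$, of degrees at most $2$ and
$3$, of
$$ Y^2=X^3+U_2X+U_3. $$
These are the sections of a rational elliptic surface that avoid the zero
section. The quartic of $P$ is
$$ A^P\,=\,z^4-\tfrac32Xz^2+Yz-\tfrac1{16}(3X^2+4U_2), $$
and $\lambda=-1$ sends $P$ to $-P$. Since $U_2(t_k)\neq0$, the surface has
$\delta=3-g$ fibers of type $I_2$, its other singular fibers have type $I_1$,
and $A^P(t_k,z)$ has no triple root.

At an $I_2$ fiber, the curve $A^P=0$ has a node unless $A^P(t_k,z)$ is a
square, in which case the line $t=t_k$ is a bitangent. The square case means
$Y=3X^2+U_2=0$ at $t_k$, that is, $P$ meets the non-identity component of the
fiber. So the quartics with $\delta$ nodes come from the sections in the
narrow Mordell--Weil lattice $L$. On $L$ the height is $2+2(P\cdot O)$, so our
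sections are the roots of $L$. By \cite[Main Theorem, Nos.~1, 2, 4, 7]{OgSh},
the Mordell--Weil group is the dual lattice $L^*$, and
$$ L\,=\,E_8,\ E_7,\ D_6,\ D_4\oplus A_1\qquad\hbox{for }\delta=0,1,2,3. $$
These lattices have $120,63,30,13$ pairs of roots.

It remains to discard reducible quartics. With at most three nodes, such a
quartic is a line and a cubic, and $\delta=3$. The line of slope $2z$ through
$P$ meets the Weierstrass cubic in two further points, and the discriminant of
the quadratic defining them is $16A^P$. Hence $A^P$ has a root in $\CC(t)$ if
and only if $P\in2L^*$. The root of $A_1$ lies in $2A_1^*$, whereas $2D_4^*$
has minimal norm $4$. Exactly one of the $13$ pairs is discarded.
\end{proof}

\section{Unmarked Nodes: Colliding Branch Points}\label{sec5}

We return to $\ell=0$, and we now keep only the $n=2d+2g-2$ branch points of
the normalization.

\begin{theorem}\label{thm:main}
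Let $d\geq5$ and $d-1\leq g\leq\binom{d-1}{2}$. The map
$\cW_{g,d,0}/\cG\to\PP^n$ that sends a curve to the branch divisor of its
normalization is birational onto its image.
\end{theorem}

\begin{remark}
This covers all cases left open for $\ell=0$. If $g<d-2$ then the fibers have
positive dimension. If $g=d-2$ then the degree is the classical Hurwitz number
\cite[Theorem 1]{BS}. The only case with $g\geq d-1$ and $d\leq4$ is the
smooth quartic, with degree $120$. We do not treat the analogous question for
$\ell>0$.
\end{remark}

The proof compares how two covers with the same branch points behave when
those points collide. Recognizing a projection by such monodromy relations is
close in spirit to \cite{BL}. The degeneration to a union of lines goes back
to Severi.

Let $\cM$ be the space of unramified maps $\varphi:C\to\PP^2\setminus\{p\}$ of
degree $d$ that are birational onto their images, where $C$ is a connected
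nodal curve of arithmetic genus $g$. This is an open subset of the space of
stable maps. Put $f=\pi\circ\varphi$ and $M=f^*\cO(1)$. The normal bundle is
$N=\omega_C\otimes M^3$, and $H^1(N\otimes M^{-i})=0$ for $i\leq2$. So $\cM$
is smooth of dimension $3d+g-1$, with tangent space $H^0(N)$. Near a point of
$C$ where $f$ has local degree $e$, the universal curve is given by a
Weierstrass polynomial of degree $e$ in $z$. The vanishing for $i=2$ says:
\begin{itemize}
\item[$(\star)$] The first-order variations of these polynomials can be
prescribed freely modulo $(t-t_0)^2$ along one fiber $t=t_0$. They can also be
prescribed freely on two distinct fibers.
\end{itemize}
In particular each node of $C$ can be smoothed. Curves of geometric genus $g$
that are not nodal form a family of smaller dimension
\cite[Propositions 2.1 and 2.2]{CH}. Hence $\cW_{g,d,0}$ is dense in $\cM$,
and $\cM$ is irreducible.

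The discriminants of the Weierstrass polynomials define the branch morphism
$\br:\cM\to\PP^n$. Let $\cV$ be the closure of its image, and let $\cM^\circ$
be the open set where $\br$ is squarefree. We call $\varphi$ {\em rigid} if
the kernel of the differential of $\br$ at $\varphi$ has the smallest possible
dimension, namely three. This is an open condition. If $\varphi$ is rigid then
$\dim\cV=3d+g-4$, and a neighborhood of $\varphi$ maps onto a smooth sheet
$\cV_\varphi$ of $\cV$. If the ramification points and nodes of $C$ have local
degree two and lie in distinct fibers, then (\ref{eq:local}) identifies the
kernel with $H^0(C,M)$.

Suppose that two branch points of a cover collide and the others stay
distinct. The {\em type} $\kappa\in\{1,2,3\}$ of the collision is the order of
the product of the two transpositions. The limit cover has a node if
$\kappa=1$, two simple ramification points in one fiber if $\kappa=2$, and a
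point of ramification index three if $\kappa=3$. Let $\cM_\kappa\subset\cM$ be
the set of maps for which $f$ is a limit of type $\kappa$.

\begin{lemma}\label{lem:order}
Each $\cM_\kappa$ is a smooth locally closed hypersurface in $\cM$. The
discriminant of the binary form $\br(\varphi)$ vanishes along it to order
exactly $\kappa$.
\end{lemma}

\begin{proof}
Put the collision at $t=0$. For $\kappa=1$, the local branch divisor is
$t^2+\beta t+\alpha$, and ${\rm d}\alpha\neq0$ by $(\star)$. For $\kappa=2$,
it is $(t-b_1)(t-b_2)$, and ${\rm d}(b_1-b_2)\neq0$. For $\kappa=3$, the curve
is $t=\psi(z)$, where $\psi'$ is a unit times $(z-c)^2-a$, and
${\rm d}a\neq0$. The two critical values differ by a unit times $a^{3/2}$. Up
to units, the three discriminants are $\beta^2-4\alpha$, $(b_1-b_2)^2$ and
$a^3$.
\end{proof}

We use the following theorem of Zahariuc \cite[Main Theorem]{Zah}. Consider
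the irreducible nodal curves of degree $d$ and genus $g$ that meet a fixed
line at $k$ unspecified smooth points with prescribed multiplicities. They
form an irreducible variety of dimension $2d+g+k-1$. By
\cite[Propositions 2.1 and 2.2]{CH}, its closure contains every irreducible
curve of degree $d$ and geometric genus $g$ whose normalization has these
contact orders with the line.

\begin{lemma}\label{lem:rigid}
There is a closed set $\Sigma\subset\cV$ of codimension at least two with the
following property. Let $\varphi:C\to\PP^2\setminus\{p\}$ be birational onto a
curve of degree $d$, with $C$ smooth of genus $g$ and $f$ a limit of type
$\kappa\in\{2,3\}$. If the branch divisor of $f$ lies in $\cV\setminus\Sigma$,
then $\varphi$ is a rigid point of $\cM_\kappa$. Moreover, rigid points are
dense in $\cM_2$ and $\cM_3$.
\end{lemma}

\begin{proof}
Apply Zahariuc's theorem to the multiplicities $(2,2,1,\ldots,1)$ or
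$(3,1,\ldots,1)$, and let the line vary through $p$. The maps in question then
lie in an irreducible family of dimension $3d+g-2$. So $\cM_\kappa$ is
irreducible and dense in that family. It suffices to find one rigid point in
its closure. Indeed, the maps that are not rigid points of $\cM_\kappa$ then
form a $\cG$-invariant family of dimension at most $3d+g-3$. Their branch
divisors lie in a variety of dimension at most $3d+g-6=\dim\cV-2$.

Take a nodal union of a smooth quartic $Q$ and $d-4$ lines. Let $C$ be a
partial normalization that retains two nodes joining each line to $Q$, and
$g-d+1$ further nodes. It has arithmetic genus $g$. A section of $M$ is
determined by its restriction to $Q$, so $h^0(C,M)=3$. We impose one
coincidence at $t=0$, keeping the configuration otherwise general.

For $\kappa=3$, let $t=0$ be the tangent to $Q$ at an ordinary flex $r$. In the
notation of Lemma \ref{lem:order}, a kernel vector fixes the mean of the two
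critical values to first order, so $\dot\psi(r)=0$. Hence
$\dot z=-\dot\psi/\psi'$ has at most a simple pole at $r$.

For $\kappa=2$, let $t=0$ be a simple tangent to $Q$ at $r$, and let it pass
through a retained node $\nu\neq r$ between $Q$ and a line. This requires
$d\geq5$. The local branch divisor is $(t-b)(t^2+\beta t+\alpha)$. A kernel
vector satisfies $\dot\alpha=0$ and $\dot\beta=\dot b$. By (\ref{eq:local}),
$\dot z$ is holomorphic on each branch at $\nu$, and it has at most a simple
pole at $r$.

In both cases $\dot z$ is regular at all other points, as a section of $M$.
Since $M|_Q=\omega_Q$, its restriction to $Q$ lies in
$H^0(\omega_Q(r))=H^0(\omega_Q)$. So there is no pole at $r$. For $\kappa=2$
this gives $\dot\beta=\dot b=0$, and $\dot z$ is regular at $\nu$. Thus
$\dot z\in H^0(C,M)$, and the map is rigid.

Finally, consider the hypersurface $a=0$ for $\kappa=3$, and the hypersurface
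$b^2+\beta b+\alpha=0$ for $\kappa=2$. By $(\star)$, it is smooth and no node
of $C$ persists on all of it. Its general point lies in $\cM_\kappa$.
\end{proof}

Call a point of $\cM_\kappa$ {\em good} if it is rigid and maps outside
$\Sigma$. On the rigid locus, $\br^{-1}(\Sigma)$ has codimension at least two.
So good points are dense in $\cM_2$, in $\cM_3$, and in the rigid part of
$\cM_1$.

Assume from now on that Theorem \ref{thm:main} is false. Then a general smooth
point of $\cV$ has two inequivalent rigid preimages
$\varphi,\varphi'\in\cM^\circ$. Their covers $f,f'$ are not isomorphic,
because $h^0(M)=3$. Consider all pairs consisting of a point of $\cM^\circ$
and a connected degree $d$ cover with the same branch divisor. These pairs
form a finite unramified covering of $\cM^\circ$. Let $\mathcal X$ be the
connected component containing $(\varphi,f')$. It is irreducible. For any pair
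in $\mathcal X$, we call the cover a {\em companion} of the map. Companions can
be continued along paths in $\cM^\circ$, and they have two properties:
\begin{itemize}
\item[(C1)] No companion of a map is isomorphic to the projection of that map.
\item[(C2)] Every companion $f'$ satisfies $h^0(f'^*\cO(1))\geq3$.
\end{itemize}
The first holds because the projections form a different component of the
covering. The second holds near the initial pair, since
$\cV_\varphi=\cV_{\varphi'}$, and it is a Zariski closed condition.

\begin{lemma}\label{lem:collision}
Near a good point $\varphi_0\in\cM_\kappa$, the collision of any companion has
type $1$ or type $\kappa$.
\end{lemma}

\begin{proof}
Suppose it has type $\kappa'\in\{2,3\}$. Choose a holomorphic arc $\varphi_s$
through $\varphi_0$ such that $\br(\varphi_s)$ is a squarefree smooth point of
$\cV$ for $s\neq0$. After a base change, the companions form a family $f'_s$.
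Since $\kappa'\neq1$, we may assume that it extends to $s=0$ as a family of
covers by smooth connected curves. By (C2) and Lemma \ref{lem:limit}, it lifts
to a family of maps $\varphi'_s$. By Lemma \ref{lem:rigid}, $\varphi'_0$ is a
rigid point of $\cM_{\kappa'}$.

The sheets $\cV_{\varphi_0}$ and $\cV_{\varphi'_0}$ both contain the arc
$\br(\varphi_s)$. Distinct sheets meet only in singular points of $\cV$, so
these two coincide. By Lemma \ref{lem:order}, the discriminant vanishes on
this sheet to order $\kappa$, and also to order $\kappa'$. Hence
$\kappa'=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a simple graph $\Gamma$ on $\{1,\ldots,d\}$ with $g+d-1$ edges that
contains all edges at $1$, all edges at $2$, and the edge $34$. This is
possible because $g+d-1\geq2d-2$. Take general lines $L_1,\ldots,L_d$, and
partially normalize their union, retaining the nodes indexed by $\Gamma$. This
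gives a point $\varphi_\Gamma\in\cM$ with branch divisor
$2\sum_{e\in\Gamma}t_e$. It is rigid, because a section of $M$ is determined
by its restriction to $L_1\cup L_2$.

Fix $\varphi\in\cM^\circ$ near $\varphi_\Gamma$, and a companion $f'$. The
branch points lie in pairs in small discs $D_e$ around the $t_e$. Approach a
good point of $\cM_1$ at which only the node $e$ persists. By Lemma
\ref{lem:collision}, $f'$ has trivial monodromy around $\partial D_e$. Hence
$f'$ is trivial outside the discs. We label its $d$ components there. Over
$D_e$, two of them are joined by a double cover. Let $\sigma_e$ be that pair
of labels. The pairs $\sigma_e$ determine $f'$. For the projection $f$ itself,
the pair of the edge $ij$ is $\{i,j\}$.

We shall move nodal maps along paths on which the points of the branch divisor
do not collide. Such a path can be followed by a nearby path in $\cM^\circ$,
which carries along the discs and the companion.

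\smallskip\noindent
{\em Step 1: If the edges $e,e'$ are disjoint, then $\sigma_e,\sigma_{e'}$ are
equal or disjoint.}
Move the lines toward an arrangement that is general subject to $t_e=t_{e'}$.
The pairs $\sigma$ do not change. Near that arrangement, the four branch
points in $D_e\cup D_{e'}$ can be moved independently, by $(\star)$. Move one
of them out of $D_e$ and into $D_{e'}$, until it meets a branch point there at
a good point of $\cM_2$. The companion has the transpositions $\sigma_e$ and
$\sigma_{e'}$ at the colliding points. They commute by Lemma
\ref{lem:collision}.

\smallskip\noindent
{\em Step 2: If $e=ij$ and $e'=jk$, then $\sigma_e$ and $\sigma_{e'}$ intersect.}
Suppose they are disjoint. Smooth $L_i\cup L_j$ to a conic, keeping the other
nodes. Outside the remaining discs, the companion consists of one double cover
and $d-2$ copies of the base. Two of those copies are joined over $D_{e'}$.
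Now move $L_k$ until the node $e'$ reaches a ramification point $r$ of the
conic, with $L_k$ otherwise general. Call the resulting map $\varphi_1$. For
nearby maps, three branch points lie in a small disc around $\pi(r)$. Over
that disc, the companion consists of a double cover with one branch point, a
disjoint double cover with two, and unramified components. Color the first
branch point red. This description persists under continuation near
$\varphi_1$, so every collision there involving the red point has type $2$ for
the companion.

Let $P$ be the cubic Weierstrass polynomial at $r$, viewed as a function on
$\cM\times\CC^2$ near $(\varphi_1,r)$. By $(\star)$, the locus $P=P_z=0$ is
smooth, and hence locally irreducible. So loops in $\cM^\circ$ near
$\varphi_1$ permute the three branch points transitively. Again by $(\star)$,
the locus $P=P_z=P_{zz}=0$ is smooth of codimension three, $P_t$ does not
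vanish identically on it, and no other node persists on all of it. Its general
point therefore maps to $\cM_3$, and there are good points of $\cM_3$
arbitrarily near $\varphi_1$. By transitivity, we can approach one of them so
that the red point takes part in the collision. This contradicts Lemma
\ref{lem:collision}.

\smallskip\noindent
{\em Step 3: The map $e\mapsto\sigma_e$ is injective.}
Let $E$ be a fiber with at least two edges. By Steps 1 and 2, an edge outside
$E$ that meets one edge of $E$ meets all of them. Let $I$ be the set of
vertices covered by $E$, and suppose that $I$ is not everything. Since
$\Gamma$ is $2$-connected, two distinct vertices of $I$ have neighbors outside
$I$. Every edge of $E$ must contain both, which is impossible. So $E$ covers
all vertices, and every edge outside $E$ meets all edges of $E$. In other
words, an edge disjoint from an edge of $E$ belongs to $E$.

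Now $34$ is disjoint from $12$, $15$ and $25$. The edge $15$ is disjoint from
$23$ and $24$, and $25$ is disjoint from $13$ and $14$. Finally, every edge is
disjoint from some edge on $\{1,2,3,4\}$. Thus $E$ contains all edges of
$\Gamma$. This contradicts the connectedness of the cover $f'$.

\smallskip\noindent
{\em Step 4: Conclusion.}
We argue as in Whitney's theorem on line graphs \cite{Whitney}. The
$d-1\geq4$ pairs $\sigma_{12},\ldots,\sigma_{1d}$ are distinct and intersect
pairwise, so they share a label. After relabeling, $\sigma_{1j}=\{1,j\}$. For
an edge $ij$ with $i,j\neq1$, the pair $\sigma_{ij}$ does not contain $1$, by
Step 3. It meets $\{1,i\}$ and $\{1,j\}$, by Step 2. Hence
$\sigma_{ij}=\{i,j\}$ for all edges, and $f'$ is isomorphic to $f$. This
contradicts (C1).
\end{proof}

\end{document}
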